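\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qp}{\mathbf{Q}_p}
\newcommand{\zp}{\mathbf{Z}_p}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ks}{K_{\blacksquare}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
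\newcommand{\RHom}{R\underline{\mathrm{Hom}}}
\newcommand{\Ran}{R\G\text{-}an}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Solid analytic representations for arbitrary group neighbourhoods]{Solid analytic representations of $p$-adic Lie groups\\ for arbitrary group neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a $p$-adic Lie group, compact or not, and let $\G$ be any rigid analytic group which contains $G$ as a closed subgroup of its rational points and has the same Lie algebra. We determine the derived $\G$-analytic complexes of solid representations of $G$. If $G$ meets every component of $\G$ and the identity component is a strict increasing union of affinoid subgroups, they are exactly the modules over the distribution algebra of $\G$. In every other case the only one is zero. This gives the exact range of the main theorem of Rodrigues Jacinto and Rodr\'iguez Camargo, and of their comparison between continuous and analytic cohomology.
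\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Rodrigues Jacinto and Rodr\'iguez Camargo \cite{RR1} proved that, for certain rigid analytic groups $\G$ attached to a compact $p$-adic Lie group $G$, a complex of solid representations of $G$ is derived $\G$-analytic if and only if it is a module over the distribution algebra of $\G$. Their extension of Lazard's comparison theorems \cite{Laz} rests on this result. In this article we decide for which pairs $(\G,G)$ it holds, and what happens for all the others. We impose no compactness condition on $G$, and $\G$ need not be Stein, linear or quasi-compact.

\subsection{Background}

Let $K$ be a finite extension of $\qp$. Suppose first that $G$ is compact. A chart of an open normal uniform subgroup gives affinoid groups $\G^{(h)}$ and Stein groups $\G^{(h^+)}$ containing $G$. They are finite unions of closed, resp. open, polydiscs of radius $p^{-h}$. The main theorem of \cite{RR1} is proved for the groups $\G^{(h^+)}$ \cite[Theorem 4.36]{RR1}. In the introduction of that paper it is formulated for strict increasing unions of affinoid groups which are finite unions of polydiscs.

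The theory has since been extended in several directions. Locally analytic representations of non-compact groups, with more general coefficients, are treated in \cite{RR2}. Agrawal and Strauch \cite{AS} study distribution algebras of strictly ind-affinoid and pro-affinoid groups, and use Chevalley--Eilenberg resolutions for those attached to uniform groups. Mikami \cite{Mik} treats the overconvergent version of $\G^{(h)}$. Porat \cite{Por} and Hauck \cite{Hau} allow coefficients of mixed characteristic. To our knowledge, none of these works addresses the question of which rigid analytic groups satisfy the theorem.

\subsection{Statement of the main results}

Rigid analytic groups over $K$ are smooth and separated. We write $\G^0$ for the identity component of $\G$. For affinoids $U\subset W$, the notation $U\Subset W$ means that some system of affinoid generators of $\cO(W)$ over $K$ has supremum norm $<1$ on $U$.

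\begin{definition}
A \emph{group neighbourhood} of a $p$-adic Lie group $G$ is a rigid analytic group $\G$ over $K$, with a closed embedding of topological groups $G\subset\G(K)$ which induces an isomorphism $\Lie G\otimes_{\qp}K\cong\Lie\G$. It is \emph{strict} if
\begin{enumerate}
\item $G$ meets every connected component of $\G$, and
\item $\G^0$ is the union of a sequence of affinoid open subgroups $\bH_0\Subset\bH_1\Subset\cdots$.
\end{enumerate}
\end{definition}

In the language of \cite{AS}, condition (2) says that $\G^0$ is strictly ind-affinoid.

\subsubsection{Representation theory}

Let $\Ks[G]$ be the solid group algebra of $G$. Every group neighbourhood has a distribution algebra $\D(\G)$, defined in \S\ref{ss:dist}. It is the dual of $\cO(\G)$ when $\G$ is affinoid or Stein, and is a derived algebra in general. The derived $\G$-analytic vectors of $C\in D(\Ks[G])$ are
\[
C^{\Ran}:=\RHom_{\Ks[G]}(\D(\G),C).
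\]
For the affinoid and Stein groups of \cite{RR1} this agrees with the definition given there, by \cite[Corollary 2.19 and Theorem 4.36(1)]{RR1}. The complex $C$ is \emph{derived $\G$-analytic} if evaluation at $1$ is an isomorphism $C^{\Ran}\to C$. A module $V$ is \emph{$\G$-analytic} if $H^0(V^{\Ran})\to V$ is an isomorphism.

\begin{theorem}\label{thm:main}
Let $G$ be a $p$-adic Lie group and $\G$ any group neighbourhood of $G$.
\begin{enumerate}
\item Suppose that $\G$ is strict. Then $\D(\G)$ sits in degree $0$, and $D(\D(\G))\to D(\Ks[G])$ is fully faithful. A complex $C\in D(\Ks[G])$ is derived $\G$-analytic if and only if it is a module over $\D(\G)$, if and only if every $H^n(C)$ is $\G$-analytic.
\item Suppose that $\G$ is not strict. Then every derived $\G$-analytic complex is zero.
\end{enumerate}
\end{theorem}

\begin{example}\leavevmode
\begin{enumerate}
\item Let $G=\GL_n(\zp)$. The group $G\cdot\{|g-1|<r\}$ is strict for every $0<r\le1$, so part (1) holds beyond the range of the exponential map. Part (2) applies to $G\cdot\{|g-1|\le r\}$ for $r<1$ in $p^{\mathbf Q}$, and to the Stein group $\GL_n^{an}$.
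\item Let $G$ be the upper triangular subgroup of $\GL_n(\qp)$. Let $\G^0$ consist of the upper triangular matrices whose diagonal entries satisfy $|t-1|<1$. Then $G\cdot\G^0$ is strict. The obstacle for non-compact groups in \cite[Remark 4.37]{RR1} does not arise, because $G$ normalises $\G^0$.
\item An affinoid group of positive dimension is never strict. In particular, if $\dim G>0$, there is no non-zero derived $\G^{(h)}$-analytic complex in the sense of \cite[Definition 4.32]{RR1}. This concerns the derived notion only: the trivial module is $\G^{(h)}$-analytic, but it has higher analytic vectors.
\end{enumerate}
\end{example}

\subsubsection{Comparison theorems in cohomology}

The same condition governs the comparisons between continuous and analytic cohomology in \cite[Remark 5.4 and Theorem 5.5]{RR1}.

\begin{corollary}\label{cor:coh}
For a group neighbourhood $\G$ of $G$, the following are equivalent. Equalities refer to the natural maps.
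\begin{enumerate}
\item $\G$ is strict.
\item $\D(\G)\otimes^L_{\Ks[G]}\D(\G)=\D(\G)$.
\item $\RHom_{\Ks[G]}(K,C^{\Ran})=\RHom_{\Ks[G]}(K,C)$ for all $C\in D(\Ks[G])$.
\item $\RHom_{\D(\G)}(K,C)=\RHom_{\Ks[G]}(K,C)$ for all $C\in D(\D(\G))$.
\end{enumerate}
\end{corollary}

\subsubsection{Rigid analytic groups}

Part (1) of Theorem \ref{thm:main} follows quickly from the case proved in \cite{RR1}, once one knows that affinoid groups have smooth formal models. Most of the work is in part (2), where affinoid subgroups have to be produced from a homological hypothesis. The geometric input is the following theorem. Let $\T=\Spa K\langle t^{\pm1}\rangle$ be the unit circle. Call $\G$ \emph{circle-free} if, for every finite extension $K'/K$, no affinoid open subgroup of $\G_{K'}$ has a closed subgroup isomorphic to $\T_{K'}$.

\begin{theorem}\label{thm:structure}
Let $\G$ be a connected circle-free rigid analytic group admitting a homomorphism $\rho:\G\to\GL_n^{an}$ with injective differential. Then $\G$ is the union of connected affinoid open subgroups $\bH_0\subset\bH_1\subset\cdots$ such that the maps $\cO(\bH_{m+1})\to\cO(\bH_m)$ have dense image.
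\end{theorem}

Given one non-zero derived analytic complex, we construct $\rho$ on $\G^0$, rule out circles, and finally show that the resulting union is strict.

\subsection{Organisation of the paper}

In Section \ref{s:rep} we reduce Theorem \ref{thm:main} to a statement about one complex $Q$ of solid vector spaces. Section \ref{s:groups} proves Theorem \ref{thm:structure} and uses no condensed mathematics. Section \ref{s:key} contains three lemmas, and Section \ref{s:proofs} the proofs of the main results.

Several ideas are borrowed. The use of the Poincar\'e lemma comes from \cite{Tam} and \cite{RR1}. Reductions of affinoid groups are used in the commutative case by Fargues \cite{Far}. The convolution of points is due to Berkovich \cite[\S5.2]{Ber}, and its use to generate subgroups is modelled on the work of Hrushovski and Rideau-Kikuchi \cite{HR} on definable groups. The local linearity of rigid groups appears in \cite{HWZ}; we need a global version. The argument with the building in Lemma \ref{lem:smooth} is that of Casselman and Wigner \cite{CW}. Circles are ruled out by a relative Lie algebra complex, as in van Est's theorem.

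\section{Representation theory}\label{s:rep}

Let $\varpi$ be a uniformiser of $K$ and $k$ its residue field. Rigid spaces are viewed as adic spaces. We treat $D(\Ks)$ as a stable $\infty$-category, with a fixed cutoff cardinal as in \cite{RR2}. Unadorned tensor products of complexes are derived solid tensor products over $K$. We put $\g=\Lie\G$ and $d=\dim\G$.

\subsection{Function spaces and distribution algebras}\label{ss:dist}

The dual $B^\vee$ of a Banach space $B$ is a Smith space, hence projective, and $(B\widehat\otimes B')^\vee=B^\vee\otimes B'^\vee$ \cite[\S3.1]{RR1}. Closed subspaces of $K$-Banach spaces are complemented, because $K$ is discretely valued.

Consider the category of adic spaces $Y=S\times U$, with $S$ a second countable profinite set and $U$ a smooth affinoid. Thus $\cO(Y)=C(S,\cO(U))$. The functor $Y\mapsto\cO(Y)^\vee$ turns products into tensor products. By \cite[\S4.8.1]{Lur} it extends to a symmetric monoidal, colimit preserving functor
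\[
X\longmapsto\D(X)=\operatorname*{hocolim}_{Y\to X}\cO(Y)^\vee\in D(\Ks)
\]
on presheaves of spaces on this category.

By Tate's theorem the augmented \v Cech complex of a finite affinoid cover is exact, hence split. So $\D$ satisfies descent for open covers. For a smooth separated rigid space $X$, the complex $\D(X)$ is therefore the dual \v Cech complex of an affinoid cover. It turns disjoint unions into direct sums and commutes with finite extensions of $K$. For an increasing union of affinoids, $\D(\bigcup U_m)=\varinjlim\cO(U_m)^\vee$. Moreover $\D(G)=\Ks[G]$. In particular, $\Ks[G]\to\D(\G)$ is a map of augmented associative algebras in $D(\Ks)$. We write $D(\D(\G))$ for the category of left modules.

For a solid vector space $M$, the \emph{$M$-valued analytic functions} on $X$ are
\[
\cO(X,M):=\Hom(H_0\D(X),M).
\]
They form a sheaf on $X$, left exact in $M$, and $\cO(X,K)=\cO(X)$. Any bounded operator between Banach spaces acts on the spaces $\Hom(B^\vee,M)$. In particular, the differential $dF$ of $F\in\cO(X,M)$ is defined on each affinoid open.

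An \emph{analytic representation} of $\G$ will always mean a homomorphism $\G\to\GL(V)^{an}$ with $V$ finite dimensional. Such a $V$ is a module over $H_0\D(\G)$. If $\G$ is connected, then $\g$-stable subspaces of $V$ are $\G$-stable and $V^{\g}=V^{\G}$, by the identity theorem.

\subsection{Analytic vectors}

Let $G\backslash\G$ be the quotient presheaf. Its base point and the augmentation give a splitting
\[
K\otimes^L_{\Ks[G]}\D(\G)=\D(G\backslash\G)=K\oplus Q,
\]
which defines $Q=Q(\G,G)\in D(\Ks)$.

\begin{proposition}\label{prop:Q}
For $C\in D(\D(\G))$ there is an isomorphism $C^{\Ran}\cong C\oplus\RHom_K(Q,C)$ in $D(\Ks)$, under which evaluation at $1$ is the first projection. Consequently:
\begin{enumerate}
\item A complex $C\in D(\Ks[G])$ is derived $\G$-analytic if and only if it comes from $D(\D(\G))$ and $\RHom_K(Q,C)=0$.
\item If $N,C\in D(\D(\G))$ and $\RHom_K(Q,C)=0$, then $\RHom_{\D(\G)}(N,C)=\RHom_{\Ks[G]}(N,C)$.
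\end{enumerate}
\end{proposition}

\begin{proof}
The map $[x,y]\mapsto(xy,Gy)$ is an isomorphism $\G\times^G\G\to\G\times(G\backslash\G)$ of presheaves with a left $\G$-action. Applying $\D$ gives an isomorphism of left $\D(\G)$-modules
\begin{equation}\label{eq:shear}
\D(\G)\otimes^L_{\Ks[G]}\D(\G)\cong\D(\G)\otimes(K\oplus Q),
\end{equation}
under which $x\mapsto x\otimes1$ is the inclusion of the first summand. Applying $\RHom_{\D(\G)}(-,C)$ proves the first assertion.

The functor $(-)^{\Ran}$ takes values in $D(\D(\G))$, which gives (1). It is right adjoint to restriction, and evaluation at $1$ is the counit. In the situation of (2) the counit is an isomorphism. Hence so is the unit $C\to C^{\Ran}$, and (2) follows by adjunction.
\end{proof}

\begin{lemma}\label{lem:components}
If $G$ meets every component of $\G$, then $Q(\G,G)=Q(\G^0,G^0)$, where $G^0=G\cap\G^0(K)$. Otherwise $K$ is a direct summand of $Q(\G,G)$.
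\end{lemma}

\begin{proof}
Let $X$ be the union of the components which do not meet $G$. Then $\D(\G)$ is the direct sum of $\Ks[G]\otimes_{\Ks[G^0]}\D(\G^0)$ and $\D(X)$. Hence $Q(\G,G)=Q(\G^0,G^0)\oplus\D(G\backslash X)$. If $X\neq\emptyset$, a distribution of total mass $1$ on an affinoid of $X$ splits the augmentation $\D(G\backslash X)\to K$.
\end{proof}

\subsection{Small neighbourhoods}

We record what we need from \cite{RR1}, which builds here on \cite{Laz}, \cite{Koh} and \cite{Tam}. Group and Lie algebra homology are taken in solid vector spaces.

\begin{lemma}\label{lem:small}\leavevmode
\begin{enumerate}
\item If $\bP$ is a rigid group whose underlying space is an open polydisc, then $K\otimes^L_{U(\Lie\bP)}\D(\bP)=K$.
\item Every neighbourhood of $1$ in $\G$ contains an open subgroup $\bP$ as in (1) such that $K\otimes^L_{\Ks[G_1]}\D(\bP)=K$ for some compact open subgroup $G_1$ of $G$ contained in $\bP(K)$.
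\item For $G'\subset G$ compact open and $N\in D(\D(\G))$, one has naturally $H_j(G',N)=H_j(\g,N)_{G'}$.
\end{enumerate}
By inversion, (1) and (2) also hold with the factors exchanged.
\end{lemma}

\begin{proof}
In (1), the Chevalley--Eilenberg complex is dual to the de Rham complex of $\bP$. The claim is the Poincar\'e lemma, as in \cite[Proposition 5.12]{RR1}.

The inclusion $G'\to\G(K)$ is given near $1$ by power series, and is an isomorphism on Lie algebras after extension of scalars. For $h$ large it therefore extends to an open embedding into $\G$ of the base change $\bB$ to $K$ of the Stein group of radius $p^{-h}$ attached to $G'$. By \cite[Theorem 5.8, Remark 5.9 and Corollary 4.18]{RR1}, we have $K\otimes^L_{\Ks[G']}\D(\bB)=K$. Lemma \ref{lem:components} gives (2), with $\bP=\bB^0$. Moreover
\[
K\otimes^L_{\Ks[G']}N=K\otimes^L_{\D(\bB)}N,\qquad K\otimes^L_{U(\g)}N=K[\pi_0\bB]\otimes^L_{\D(\bB)}N.
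\]
As $\pi_0\bB$ is a finite quotient of $G'$, this gives (3).
\end{proof}

\section{Rigid analytic groups}\label{s:groups}

In this section we prove Theorem \ref{thm:structure}. A tilde denotes the reduction of a normed ring, that is, its unit ball modulo the elements of norm $<1$.

We use the reduced fibre theorem \cite[Theorem 2.1]{BLR} in the following form. A smooth morphism $T\to S$ of quasi-compact separated rigid spaces has, after a quasi-compact surjective \'etale base change, a flat formal model with geometrically reduced fibres. In particular, for a smooth affinoid $U$, the ring $\cO(U)^\circ/\varpi$ is geometrically reduced after a finite extension of $K$. Once this holds, the formation of $\cO(U)^\circ$ commutes with products and with further field extensions.

\subsection{Affinoid groups}

\begin{lemma}\label{lem:affinoid}
Let $\bH$ be a connected affinoid group.
\begin{enumerate}
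\item After a finite extension of $K$, the formal scheme $\Spf\cO(\bH)^\circ$ is a smooth formal group scheme with connected affine special fibre $\overline H$. The kernel of reduction is an open subgroup isomorphic, as a space, to an open polydisc.
\item If $\bH$ is circle-free, then $\bH(K)$ is a pro-$p$ group.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $K$ so that $\cO(\bH)^\circ/\varpi$ is geometrically reduced. Then $\cO(\bH\times\bH)^\circ=\cO(\bH)^\circ\widehat\otimes\cO(\bH)^\circ$, so the group law extends to the model. The special fibre is a geometrically reduced group scheme, hence smooth. This proves (1).

If $\overline H$ is not unipotent, it contains $\mathbf G_m$ after a finite extension. Homomorphisms from a torus to a smooth group scheme lift along nilpotent thickenings \cite[IX, 3.6]{SGA3}. So we get a closed embedding $\T\to\bH$. In (2), $\overline H$ is therefore unipotent. Then $\bH(K)$ is an extension of the $p$-group $\overline H(k)$ by a pro-$p$ group.
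\end{proof}

\subsection{Subgroups generated by connected sets}

Fix an algebraically closed, spherically complete extension $L$ of $K$ with $|L^\times|=\mathbf R_{>0}$, and let $\ell$ be its residue field. Finite dimensional normed $L$-vector spaces have orthonormal bases. Hence, for complete extensions $F,F'$ of $L$, the tensor norm on $F\otimes_LF'$ has reduction $\widetilde F\otimes_\ell\widetilde F'$. This ring is a domain, so the norm is multiplicative.

For rank one points $x,y$ of $\G_L$, the norm on $\cH(x)\otimes_L\cH(y)$ thus defines a point of $\G_L\times\G_L$. Let $x*y$ be its image under multiplication. If $x\in\G(L)$, this is the translate $xy$. The map $x\mapsto x*y$ is continuous on the Berkovich space of any quasi-compact open subset, since $|\sum a_i(x)\otimes e_i|=\max|a_i(x)|$ for orthonormal $e_i\in\cH(y)$.

Let $s(x)\le d$ be the transcendence degree of $\widetilde{\cH(x)}$ over $\ell$. If $s(x)=s(y)=d$, then $s(x*y)=d$. Indeed, the corresponding point of $\G_L\times\G_L$ has residual transcendence degree $2d$, and the fibres of multiplication have dimension $d$.

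Multiplication is smooth, hence open. So if $U\subset\G$ is quasi-compact and open, the set $U^m$ of $m$-fold products is too, and $U^m(L)=U(L)^m$. Recall that quasi-compact open subsets are determined by their $L$-points. Recall also that a connected rigid space with a rational point is geometrically connected.

\begin{proposition}\label{prop:generate}
Let $\rho:\G\to\GL_n^{an}$ be a homomorphism with injective differential. Let $U=U^{-1}$ be a connected quasi-compact open subset containing $1$, such that $\rho(U(L))$ generates a bounded subgroup. Then $\bH=\bigcup_mU^m$ is an affinoid open subgroup of $\G$.

Moreover, $\bH$ is the connected component of $1$ in $\rho^{-1}(W)$, for an affinoid $W\subset\GL_n^{an}$ defined by finitely many inequalities $|f|\le1$ with $f\in K[\GL_n]$.
\end{proposition}

\begin{proof}
\emph{Step 1: the supremum norm is attained at one point.}
Let $\Gamma=\bigcup U(L)^m$. Let $R$ be the Hopf algebra of the functions $f\circ\rho$ on $\Gamma$, for $f\in L[\GL_n]$, with the supremum norm. Its elements are analytic functions on each $U_L^m$, bounded there by their norm. If $f(gh)=\sum a_i(g)b_i(h)$ with the $a_i$ orthonormal, then $\|b_i\|\le\|f\|$. So $\widetilde R$ is a reduced Hopf algebra over $\ell$. It is the filtered union of its finitely generated Hopf subalgebras $B$.

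For a rank one point $x$ of some $U^m_L$, let $Z_B(x)$ be the irreducible closed subset of the algebraic group $\Spec B$ defined by the kernel of $B\to\widetilde{\cH(x)}$. Then
\[
Z_B(x*y)=\overline{Z_B(x)Z_B(y)}.
\]
Cover $U_L$ by finitely many connected affinoids, and let $x_1,\dots,x_r$ be their Shilov points. We have $s(x_i)=d$. The set $Z=\bigcup Z_B(x_i)$ is the closure of the union of the images of the reductions of these affinoids. So it is connected and contains $1$.

Among the iterated $*$-products of the $x_i$, choose one, $\eta\in U_L^N$, for which the image of $\widetilde R$ in $\kappa:=\widetilde{\cH(\eta)}$ has the largest transcendence degree $e$. Take $B$ large enough that $Y=Z_B(\eta)$ has dimension $e$. For $z\in Z_B(x_i)(\ell)$, the inclusion $zY\subset Z_B(x_i*\eta)$ is an equality, by maximality of $e$. So $z\mapsto zY$ is constant on each $Z_B(x_i)$, hence on $Z$. This gives $ZY=Y$, and then $YY\subset Y$. Thus $Y$ is a closed subgroup containing $Z$.

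We claim that $Y=\Spec B$. Let $f_1,\dots,f_t\in R$ lift generators of the ideal of $Y$. As $Y$ is a subgroup,
\[
f_i(gh)=\sum_j\big(a_{ij}(g,h)f_j(g)+b_{ij}(g,h)f_j(h)\big)+r_i(g,h),
\]
with $\|a_{ij}\|,\|b_{ij}\|\le1$ and $\|r_i\|<1$. As $Z\subset Y$, we have $|f_i(x_j)|<1$ for all $i,j$. Choose $c<1$ bounding all $\|r_i\|$ and all $|f_i(x_j)|$. The set of $g\in\Gamma$ with $\max|f_i(g)|\le c$ contains $U(L)$ and is stable under multiplication. So it is $\Gamma$, and all the $\widetilde f_i$ vanish. This proves the claim.

It follows that $\widetilde R\to\kappa$ is injective. In other words,
\begin{equation}\label{eq:norm}
\|f\|=|f(\eta)|\qquad(f\in R).
\end{equation}
In particular, the residue field of $\cH(\rho(\eta))$ is the fraction field of $\widetilde R$. The map $\rho$ is unramified, so $\cH(\eta)$ is finite over $\cH(\rho(\eta))$. Hence $e=s(\eta)=d$. From now on we fix $B$ of dimension $d$, so that $\kappa$ is algebraic over the fraction field of $B$.

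\emph{Step 2: $\bH$ is quasi-compact.}
By \eqref{eq:norm}, the point $\rho(\eta)$ is invariant under translation by $\rho(\Gamma)$. So $x\mapsto x*\eta$ sends $U(L)$ into $\rho^{-1}(\rho(\eta))\cap U_L^{N+1}$. This set is finite because $\rho$ is unramified. By density of $U(L)$ and connectedness of $U_L$, the map is constant. Hence $\Gamma$ fixes $\eta$.

For $g\in\Gamma$, the open set $gU_L^N\cap U_L^N$ contains $\eta$, so it has an $L$-point. Thus $g\in U^{2N}(L)$, and $\bH=U^{2N}$. By continuity, $x*\eta=\eta$ for every rank one point $x$ of $\bH_L$.

\emph{Step 3: $\bH$ is affinoid.}
Lift generators of $B$ to the unit ball of $R$. Apply the reduced fibre theorem to a finite affinoid cover of $\bH$. It gives a finite Galois extension $K'$ over which finite dimensional spaces of functions on $\bH$ have orthonormal bases that stay orthonormal over $L$. So our lifts are $L^\circ$-linear combinations of finitely many $e_j\in K'[\GL_n]$ which are bounded by $1$ on $\bH_{K'}$.

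Define $W$ by the inequalities $|f|\le1$ for two families of functions $f$: the elementary symmetric functions of the conjugates of each $e_j$, and the matrix entries and $\det^{-1}$ multiplied by a large power of $\varpi$. Then $W$ is affinoid and $\rho(\bH)\subset W$.

We show that $\bH\to W$ is proper by the valuative criterion \cite[\S1.3]{Hub}. Let $F$ be a complete valued field and $F^+\subset F^\circ$ an open valuation subring. Let $h\in\bH(F,F^\circ)$ satisfy $\rho(h)\in W(F,F^+)$. We must show that $h\in\bH(F,F^+)$, and we may enlarge $(F,F^+)$. So assume it lies over $(L,L^\circ)$, and let $\widetilde F^+\subset\widetilde F$ be the image of $F^+$. The $e_j(h)$ are integral over $F^+$. Hence the reduction $\widetilde h:B\to\widetilde F$ takes values in $\widetilde F^+$.

Let $F'$ be the completed fraction field of $F\otimes_L\cH(\eta)$, and $\mathfrak m$ the maximal ideal of $\widetilde F^+$. Choose a valuation ring $\widetilde F'^+$ of $\widetilde F'$ dominating the localisation of $\widetilde F^+\otimes_\ell\kappa$ at the prime $\mathfrak m\otimes\kappa$. Let $F'^+\subset F'^\circ$ be its preimage. It contains $\cH(\eta)^\circ$, so the tautological point $g$ of $\eta$ lies in $\bH(F',F'^+)$.

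By Step 2, the point $hg\in\bH(F',F'^\circ)$ also lies over $\eta$. It therefore gives a second embedding $j:\kappa\to\widetilde F'$, whose restriction to $B$ is $\widetilde h\widetilde g\in(\Spec B)(\widetilde F'^+)$. Modulo the maximal ideal of $\widetilde F'^+$, the point $\widetilde g$ is generic over the field $\widetilde F^+/\mathfrak m$, and $\widetilde h$ is rational over that field. So their product is generic. This means that $j$ sends non-zero elements of $B$ to units of $\widetilde F'^+$.

As $\kappa$ is algebraic over the fraction field of $B$, we get $j(\kappa)\subset\widetilde F'^+$. Thus $hg\in\bH(F',F'^+)$, and so $h=(hg)g^{-1}\in\bH(F',F'^+)$.

The map $\bH\to W$ is proper and quasi-finite, hence finite \cite[Proposition 1.5.5]{Hub}. So $\bH$ is affinoid. It is open, closed and connected in $\rho^{-1}(W)$, which proves the last assertion.
\end{proof}

\subsection{Circle-free groups}

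Let $\G$ and $\rho$ be as in Theorem \ref{thm:structure}. Let $\GL_n^+$ be the affinoid group whose $L$-points are $\GL_n(L^\circ)$. For a quasi-compact open $U=U^{-1}$ containing $1$, and for $a\in\GL_n(L)$, let $U_a$ be the connected component of $1$ in $U_L\cap\rho^{-1}(a\GL_n^+a^{-1})$.

\begin{lemma}\label{lem:unipotent}
For $g\in U_a(L)$, every eigenvalue $\lambda$ of $\rho(g)$ satisfies $|\lambda-1|<1$.
\end{lemma}

\begin{proof}
Suppose first that $a$ and $g$ are defined over a finite extension $K'$. By Proposition \ref{prop:generate}, $U_a$ generates a connected affinoid subgroup of $\G_{K'}$. By Lemma \ref{lem:affinoid}(2), $g^{p^m}\to1$, which proves the claim.

Now suppose that there is a counterexample $(a,g)$ over $L$. Choose an affinoid open $A\subset\GL_n^{an}$ with $a\in A(L)$. Let $X\subset A\times U$ be the locus of $(a',g')$ with $a'^{-1}\rho(g')a'\in\GL_n^+$. Let $S\subset X$ be the locus where some non-leading coefficient of the characteristic polynomial of $\rho(g')-1$ has absolute value $\ge1$. Both are quasi-compact and open. The smooth map $X\times_AS\to S$ has two sections, given by $1$ and $g'$. Over the point $(a,g)$ they lie in the same component of the fibre.

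After a surjective \'etale base change $S'\to S$, choose a flat formal model with geometrically reduced fibres over a model $\mathfrak S'$ of $S'$. After blowing up $\mathfrak S'$, both sections extend. At a geometric point of $S'$, the generic and special fibres have the same connected components, because the special fibre is reduced.

Consider the locus in the special fibre of $\mathfrak S'$ where the two sections lie in the same geometric component. It is constructible \cite[\S9.7]{EGA} and non-empty. So it has a closed point, which lifts to a point of $S'$ over a finite extension of $K$. This gives a counterexample over that extension, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $U=U^{-1}$ be connected, quasi-compact and open, with $1\in U$. We claim that $U_L=U_a$ for some $a$.

First, every chain of sets $U_a$ has an upper bound. Let $\Sigma$ be the union of the sets $\rho(U_a(L))$ in the chain. It is bounded, and it generates a group all of whose elements have eigenvalues of absolute value $1$. On each composition factor of $L^n$, this group spans the matrix algebra by Burnside's theorem, and has bounded traces. So it is bounded there. It therefore preserves a norm on that factor, and this norm has an orthonormal basis.

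Thus in a suitable basis $\Sigma$ is block upper triangular, with invertible integral diagonal blocks. Conjugation by a block scalar matrix makes the remaining blocks integral. So $\Sigma\subset b\GL_n(L^\circ)b^{-1}$ for some $b$, and $U_b$ is an upper bound. By Zorn's lemma there is a maximal $U_a$.

We have $(U_a)^m\subset(U^m)_a$. By Lemma \ref{lem:unipotent}, the reduction of the group generated by $a^{-1}\rho(U_a(L))a$ consists of unipotent matrices. By Kolchin's theorem we may change $a$ by an element of $\GL_n(L^\circ)$ so that these matrices are upper triangular. By the maximum principle, the entries of $a^{-1}\rho a-1$ on and below the diagonal are bounded on $U_a$ by some $c<1$.

Choose $t\in L$ with $c<|t|^n<1$ and put $a'=a\cdot\mathrm{diag}(t,\dots,t^n)$. All entries of $a'^{-1}\rho a'-1$ have absolute value $<1$ on $U_a$. This is an open condition in the Berkovich topology, so $U_{a'}$ is a neighbourhood of $U_a$ in $U_L$ for that topology. By maximality $U_{a'}=U_a$. Hence $U_a$ is open and closed, which proves the claim.

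Proposition \ref{prop:generate} now applies to every such $U$. The resulting affinoid subgroups form a filtered family covering $\G$. Each is determined by an affinoid $W$. There are only countably many $W$, because their defining functions can be approximated over a countable dense subfield of $K$. So there is a cofinal sequence $\bH_m$. Finally, $\bH_m$ is a connected component of a Weierstrass domain of $\bH_{m+1}$, which gives the density.
\end{proof}

\section{Key lemmas}\label{s:key}

\subsection{Additive functions}

If $M$ is not quasiseparated, a function $F\in\cO(X,M)$ with $dF=0$ need not be constant, even on a closed disc. The next lemma shows that homomorphisms do not have this defect.

\begin{lemma}\label{lem:additive}
Let $\G$ be a connected rigid group and $M$ a solid vector space. If $F\in\cO(\G,M)$ satisfies $F(xy)=F(x)+F(y)$ and $dF=0$, then $F=0$.
\end{lemma}

\begin{proof}
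It is enough to prove this on each connected quasi-compact open subset containing $1$, after a finite extension of $K$. Since $F(1)=0$, it is enough to show that $F$ is constant on each member $U$ of a finite cover by connected affinoids. We may assume that $U$ has a rational point $u_0$, and that $\overline U=\Spec\cO(U)^\circ/\varpi$ is geometrically reduced with geometrically irreducible components.

\emph{Step 1: reduction to an estimate.}
Consider
\[
\mu:U^{\times(d+1)}\to\G,\qquad(g_0,\dots,g_d)\mapsto g_0g_1^p\cdots g_d^{p^d}.
\]
For each irreducible component $Y$ of $\overline U$, let $\xi_Y$ be the Shilov point of $U^{\times(d+1)}$ given by $Y^{\times(d+1)}$. Choose affinoid opens $W_Y\ni\mu(\xi_Y)$ and $V_Y\ni\xi_Y$ with $\mu(V_Y)\subset W_Y$. On the Banach space $\cO(U)\oplus\bigoplus_Y\cO(W_Y)$ define the bounded operator
\[
T(f,(f_Y))=\Big(df,\ (df_Y)_Y,\ \big((f_Y\circ\mu-\textstyle\sum_{j=0}^dp^jf(g_j))|_{V_Y}\big)_Y\Big).
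\]
We will find a constant $c$ such that
\begin{equation}\label{eq:estimate}
\|f-f(u_0)\|\le c\,\|T(f,(f_Y))\|.
\end{equation}
Then the operator $(f,(f_Y))\mapsto f-f(u_0)$ factors through $T$, since the closure of the image of $T$ is complemented. This factorisation persists with coefficients in $M$. There $T$ kills $(F|_U,(F|_{W_Y}))$, so $F|_U$ is constant.

\emph{Step 2: elements with small derivatives.}
Let $E/K$ be a complete discretely valued field with uniformiser $\varpi$ and finitely generated residue field. Lift a separating transcendence basis to elements $t_i\in E^\circ$. Then $E$ is finite and unramified over the Gauss completion of $K((t_i)_i)$, the field of rational functions in the $t_i$. Put $\partial_i=\partial/\partial t_i$. The operators $\partial_i^{[n]}=\partial_i^n/n!$ preserve $E^\circ$ and reduce to the Hasse derivatives of $\widetilde E$.

Let $b\in E^\circ$ satisfy $|\partial_ib|\le|p|^m$ for all $i$. The identity $n\partial_i^{[n]}=\partial_i^{[n-1]}\partial_i$ shows that $\widetilde b$ is killed by the Hasse derivatives of orders $0<n<p^m$. So $\widetilde b$ is a $p^m$-th power. Hence $b=\beta^{p^m}+\varpi b'$ with $\beta,b'\in E^\circ$ and $|\partial_ib'|\le|p|^{m-1}$. Iterating, we find that if $|\partial_ib|\le|p|^{2N}$ for all $i$, then
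\begin{equation}\label{eq:digits}
b\equiv\sum_{0\le n<N}\varpi^n\beta_n^{p^N}\pmod{\varpi^N}\qquad\text{for some }\beta_n\in E^\circ.
\end{equation}

\emph{Step 3: proof of the estimate.}
Define $N$ by $|\varpi^N|=|p^d\varpi|$. Suppose that \eqref{eq:estimate} fails. Subtracting constants and rescaling, we find tuples with $f(u_0)=0$, $\|f\|=1$ and $\|T(f,(f_Y))\|$ arbitrarily small. As $\overline U$ is connected, $\widetilde f$ is non-constant on some component $Y$.

Put $E=\cH(\xi_Y)$ and $z=\mu(\xi_Y)$. The field $E$ has uniformiser $\varpi$. Its residue field is generated by $d+1$ algebraically independent copies $\kappa_0,\dots,\kappa_d$ of $k(Y)$. The residue field $\kappa_z$ of $\cH(z)\subset E$ is finitely generated, of transcendence degree at most $d$.

Embed $E$ in a complete field with uniformiser $\varpi$ and algebraically closed residue field. For a subfield $\kappa\supset k$ of that residue field, let $A(\kappa)$ be the set of sums $\sum_{n\ge0}\varpi^n[a_n]$ with the $a_n$ algebraic over $\kappa$. Here $[a]$ is the Teichm\"uller lift. Then $A(\kappa)$ is a subring, and is a discrete valuation ring with uniformiser $\varpi$.

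We apply Step 2 to $\cH(z)$ and to the completed residue fields of the $d+1$ projections of $\xi_Y$. The derivations $\partial_i$ factor through bounded maps on $\Omega^1(W_Y)$, resp. $\Omega^1(U)$, which do not depend on the tuple. Also $\beta^{p^N}\equiv[\widetilde\beta^{\,p^N}]\pmod{\varpi^N}$. So once $\|T(f,(f_Y))\|$ is small enough, \eqref{eq:digits} gives, modulo $\varpi^N$,
\[
f_Y(z)\in A(\kappa_z),\qquad f(g_j)\in A(\kappa_j),\qquad f_Y(z)=\sum_{j=0}^dp^jf(g_j).
\]

Let $k_j$ be the compositum of $\kappa_0,\dots,\kappa_{j-1}$, with $k_0=k$. Modulo $p^j\varpi$, the element $p^jf(g_j)$ equals $f_Y(z)-\sum_{i<j}p^if(g_i)$, so it lies in $A(\kappa_zk_j)$. Hence the reduction of $f(g_j)$ is algebraic over $\kappa_zk_j$. But this reduction lies in $k_{j+1}$ and is transcendental over $k_j$. Therefore
\[
\operatorname{trdeg}(\kappa_zk_{j+1}/k_{j+1})<\operatorname{trdeg}(\kappa_zk_j/k_j)\qquad(0\le j\le d).
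\]
This contradicts $\operatorname{trdeg}(\kappa_z/k)\le d$.
\end{proof}

\subsection{Smooth homology}

The next lemma deals with non-compact groups. For compact $G$ only the last paragraph of its proof is needed.

\begin{lemma}\label{lem:smooth}
Let $\G$ be a connected group neighbourhood of $G$. Suppose that every locally constant homomorphism $G\to K$ is zero. Then, for every analytic representation $V$ of $\G$ and every compact open subgroup $G_1\subset G$,
\[
K\otimes^L_{\Ks[G_1]}V=K\otimes^L_{\Ks[G]}V.
\]
\end{lemma}

\begin{proof}
For a locally profinite group $H$, let $H_i^{sm}(H)$ be the derived coinvariants of $K$ in the category of smooth representations. The dual of $H_1^{sm}(H)$ is the space of locally constant homomorphisms $H\to K$. Call $H$ \emph{acyclic} if $H^{sm}_i(H)=0$ for all $i>0$.

Filtered unions of compact open subgroups are acyclic. This includes the abelian groups with $H_1^{sm}=0$. If $N\subset H$ is closed, normal and acyclic, then $H^{sm}_*(H)=H^{sm}_*(H/N)$ by Hochschild--Serre. We show that $G$ is acyclic.

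Let $A\subset\GL(\Lie G)$ be the smallest algebraic subgroup whose Lie algebra contains $\ad\Lie G$. It is connected, and $\Ad(G)\subset A(\qp)$ because $\G$ is connected. Its derived group $A'$ has unipotent solvable radical, and $\Lie A'\subset\ad\Lie G$ \cite[\S7]{Bor}.

Every open subgroup of $A'(\qp)$ is acyclic. Indeed, by d\'evissage it suffices to treat open subgroups of $S(\qp)$, where $S$ is unipotent, finite, or adjoint and $\qp$-simple. In the first two cases they are filtered unions of compact open subgroups. In the last case let $\widetilde S$ be the simply connected cover. By a theorem of Tits \cite[Theorem (T)]{Pra} and the Kneser--Tits property \cite[\S7.2]{PR}, a non-compact open subgroup contains the image of $\widetilde S(\qp)$, which is normal of finite index. Finally, $\widetilde S(\qp)$ is acyclic. The chain complex of its building is a projective resolution of $K$, and its coinvariants form the chain complex of a chamber.

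Let $Z$ be the kernel of $\Ad$ on $G$. It is central because $\G$ is connected. The preimage $N$ of $A'(\qp)$ in $G/Z$ has Lie algebra $\Lie A'$. So it is isomorphic to an open subgroup of $A'(\qp)$, and is acyclic. The quotient $(G/Z)/N$ is abelian with $H_1^{sm}=0$. Hence $G/Z$ is acyclic. As $Z$ is central, Hochschild--Serre gives $H^{sm}_*(G)=H^{sm}_*(Z)$. In particular $H_1^{sm}(Z)=0$, so $Z$ is acyclic, and so is $G$.

Now resolve $K$ by the projective smooth representations $\pi_i=K[(G/G_1)^{i+1}]$. Each is a sum of modules $K[G/G']$ with $G'$ compact open. The connected group $\G$ acts trivially on $H_j(\g,V)$, since $\g$ does. By Shapiro's lemma and Lemma \ref{lem:small}(3),
\[
H_j(G,K[G/G']\otimes V)=H_j(G',V)=H_j(\g,V),
\]
compatibly with inclusions and conjugation. So $H_j(G,\pi_i\otimes V)=(\pi_i)_G\otimes H_j(\g,V)$. We obtain a spectral sequence $H_i^{sm}(G)\otimes H_j(\g,V)\Rightarrow H_{i+j}(G,V)$. It degenerates, and its edge map is $H_j(G_1,V)\to H_j(G,V)$.
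\end{proof}

\subsection{A diagonal operator}

Let $c_0$ be the Banach space with orthonormal basis $(e_m)_{m\ge0}$, and let $P=c_0^\vee$. Write $\Delta$ for the operator $e_m\mapsto\varpi^me_m$, and also for its dual, which is injective on $P$.

\begin{lemma}\label{lem:swindle}
Let $C\in D(\Ks)$. If the map $\RHom_K(P/\Delta P,C)\to\RHom_K(P,C)$ is zero, then $C=0$.
\end{lemma}

\begin{proof}
Write $c_0(-)$ for the exact functor $\iHom_K(P,-)$, and let $M=H^i(C)$. The hypothesis implies that $\Delta$ is split injective on $\RHom_K(P,C)$. So it has a left inverse $r$ on $c_0(M)$.

Let $\Sigma:c_0\to K$ be the sum of the coordinates and $\epsilon$ the coordinate of $e_0$. Let $S$ be the shift, with $Se_0=0$ and $Se_{m+1}=e_m$. Then $S\Delta=\varpi\Delta S$ and $\epsilon=\epsilon\Delta=\Sigma(1-S)$.

The elements $\sum\varpi^me_m$ and $\sum\varpi^me_m\otimes e_m$ define maps $v:M\to c_0(M)$ and $\theta:M\to c_0(c_0(M))$. Applying $\Delta$ to $\theta$ in the inner or in the outer variable gives the same map. So $y=c_0(\Sigma r)\circ\theta:M\to c_0(M)$ satisfies
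\[
\Delta y=c_0(\Sigma r\Delta)\circ\theta=c_0(\Sigma)\circ\theta=v.
\]
As $Sv=\varpi v$, we get $\Delta Sy=\Delta y$, and hence $Sy=y$. Therefore $\mathrm{id}_M=\epsilon v=\epsilon y=\Sigma(1-S)y=0$.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Strict neighbourhoods}

\begin{proposition}\label{prop:strict}
If $\G$ is strict, then $Q=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:components} we may assume that $\G$ is connected. Write $\G=\bigcup\bH_m$ with $\bH_m\Subset\bH_{m+1}$. The union of the identity components $\bH_m^0$ is open and closed, so we may assume that each $\bH_m$ is connected. The group $G$ is the union of the compact open subgroups $G\cap\bH_m(K)$. By Lemma \ref{lem:small}(3) and passage to the colimit, it suffices to show that $K\otimes^L_{U(\g)}\D(\G)=K$.

Fix $m$, and extend $K$ so that Lemma \ref{lem:affinoid}(1) applies to $\bH_m$ and $\bH_{m+1}$. The reduction of an affinoid algebra is integral over the subalgebra generated by the reductions of any affinoid generators \cite[\S6.3]{BGR}. So the homomorphism $\overline H_m\to\overline H_{m+1}$ has finite image, and is therefore trivial. Thus $\bH_m$ lies in the kernel of reduction $\bP$ of $\bH_{m+1}$, which is an open polydisc.

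The map $K\otimes^L_{U(\g)}\D(\bH_m)\to K\otimes^L_{U(\g)}\D(\bH_{m+1})$ then factors through $K\otimes^L_{U(\g)}\D(\bP)=K$. So it is zero on reduced homology. This was already true before extending $K$. Taking the colimit over $m$ finishes the proof.
\end{proof}

\subsection{The converse}

\begin{proposition}\label{prop:converse}
If $\RHom_K(Q,C)=0$ for some non-zero $C\in D(\Ks)$, then $\G$ is strict.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:components}, $G$ meets every component, and we may assume that $\G$ is connected. The hypothesis is stable under finite extension of $K$. Give $C$ the trivial action. For every analytic representation $V$ and every $N\in D(\D(\G))$, Proposition \ref{prop:Q}(2) gives
\begin{equation}\label{eq:ff}
\RHom_{\D(\G)}(N,V\otimes C)=\RHom_{\Ks[G]}(N,V\otimes C).
\end{equation}
Fix $\bP$ and $G_1$ as in Lemma \ref{lem:small}(2).

\smallskip
\emph{Step 1: every continuous cocycle $c:G\to V$ extends to an analytic cocycle on $\G$.}
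Let $E=V\oplus Ke$ be the extension of $K$ by $V$ with $ge=e+c(g)$. By \eqref{eq:ff}, the connecting map $C\to V\otimes C[1]$ of $E\otimes C$ lifts to $D(\D(\G))$. Choose $i$ with $M=H^i(C)\neq0$. Taking $H^i$ of the fibre of the lift, we see that
\[
0\to V\otimes M\to E\otimes M\to M\to0
\]
is a sequence of $H_0\D(\G)$-modules. The action extends that of $\Ks[G]$, and is the given one on the outer terms.

Put $R=\iHom_K(M,M)$. It contains $K$, since $K$ is a simple solid vector space. The formula $F(x)(m)=x(e\otimes m)-e\otimes m$ defines $F\in\cO(\G,V\otimes R)$, which satisfies
\[
F(xy)=F(x)+xF(y),\qquad F|_G=c.
\]
Let $\overline F$ be its image in $\cO(\G,V\otimes(R/K))$. It vanishes on $G$, so it is invariant under right translation by $G$. By Lemma \ref{lem:small}(2) it is constant on $\bP$, hence zero there.

For $b\in\bP$ we thus have $\overline F(xb)=\overline F(x)$ and $\overline F(bx)=b\overline F(x)$. Differentiate these identities at $b=1$. The first gives $d\overline F=0$. The second then shows that $\overline F$ takes values in $V^{\g}\otimes(R/K)$. Since $V^{\g}=V^{\G}$, the function $\overline F$ is additive. It vanishes by Lemma \ref{lem:additive}. So $F\in\cO(\G,V)$, as required.

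\smallskip
\emph{Step 2: comparison with the Lie algebra.}
By Step 1, a locally constant homomorphism $G\to K$ extends to a homomorphism on $\G$ with zero differential. So it vanishes, and Lemma \ref{lem:smooth} applies. Use it for $V^\vee$, together with Lemma \ref{lem:small}(1) and (2). For every $C'\in D(\Ks)$ we get that the restriction maps
\begin{equation}\label{eq:lie}
\begin{split}
\RHom_{\Ks[G]}(K,V\otimes C')&\to\RHom_{\Ks[G_1]}(K,V\otimes C')\\
&\leftarrow\RHom_{\D(\bP)}(K,V\otimes C')\to\RHom_{U(\g)}(K,V\otimes C')
\end{split}
\end{equation}
are isomorphisms.

Call a finite dimensional $\g$-module \emph{integrable} if it comes from an analytic representation of $\G$. Integrable modules are stable under sums, tensor products, duals and subquotients. By \eqref{eq:lie} for $C'=K$ and Step 1, an extension of $K$ by an integrable module is integrable. An extension of $V''\neq0$ by $V'$ is a quotient of $E\otimes V''$, for an extension $E$ of $K$ by $\Hom(V'',V')$. So integrable modules are stable under all extensions.

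\smallskip
\emph{Step 3: there is a faithful integrable $\g$-module.}
By Ado's theorem \cite[\S7]{Bou}, there is an embedding $\g\subset\mathfrak{gl}(E)$ under which the centre of $\g$ acts nilpotently. Let $A\subset\GL(E)$ be the smallest algebraic subgroup whose Lie algebra contains $\g$. By minimality, $A$ normalises $\g$, and the kernel of $A\to\GL(\g)$ is the centre $Z$ of $A$. Write $Z=Z_u\times Z_s$, with $Z_u$ unipotent and $Z_s$ of multiplicative type.

Let $E'$ be a faithful representation of $A/Z_s$. An element of $\g\cap\Lie Z_s$ is both nilpotent and semisimple on $E$, so it is zero. Thus $\g$ acts faithfully on $E'$. The composition factors of $E'$ under $A$ are trivial on $Z_u$. So they are representations of $A/Z\subset\GL(\g)$, hence subquotients of sums of tensor products of $\g$ and $\g^\vee$. They are therefore integrable, and so is $E'$ by Step 2. We obtain $\rho:\G\to\GL(E')^{an}$ with injective differential.

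\smallskip
\emph{Step 4: $\G$ is circle-free.}
Suppose that, after extending $K$, an affinoid open subgroup $\bH$ contains $\T$. The Chevalley--Eilenberg complex $\D(\bH)\otimes\bigwedge^\bullet\g$ computes $\D(\bH)\otimes^L_{U(\g)}K$ and is dual to the de Rham complex of $\bH$.

Consider the forms which are invariant under right translation by $\T$ and killed by contraction with $\Lie\T$. By Cartan's formula they form a subcomplex. It contains the constants and is stable under left translation. In degree $q$ it consists of the $\T$-invariants of $\cO(\bH)\otimes\bigwedge^q(\g/\Lie\T)^\vee$. Taking the constant term of the Laurent expansion along $\T$ is a projection onto these invariants, and it commutes with left translation.

So the dual $N_\bullet$ of this subcomplex consists of finite projective $\D(\bH)$-modules, and $N_d=0$. The augmentation factors as
\[
\D(\bH)\otimes\textstyle\bigwedge^\bullet\g\to N_\bullet\to K.
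\]
Let $\chi=\bigwedge^d\g$. It follows that the restriction map
\begin{equation}\label{eq:res}
\RHom_{\D(\G)}(K,\chi\otimes C)\to\RHom_{U(\g)}(K,\chi\otimes C)=\Hom_K(\textstyle\bigwedge^\bullet\g,\chi)\otimes C
\end{equation}
factors through $\Hom_{\D(\bH)}(N_\bullet,\chi)\otimes C$.

By Poincar\'e duality, $H^d(\g,\chi)=K$. So the last differential of $\Hom_K(\bigwedge^\bullet\g,\chi)$ vanishes, and projection to its top term is a split surjection onto $K[-d]$. As $N_d=0$, the composite of \eqref{eq:res} with the induced projection onto $C[-d]$ is zero. But \eqref{eq:res} is an isomorphism by \eqref{eq:ff} and \eqref{eq:lie}. Hence $C=0$, a contradiction.

\smallskip
\emph{Step 5: the union is strict.}
By Steps 3 and 4, we can write $\G=\bigcup\bH_m$ as in Theorem \ref{thm:structure}. In particular, $\cO(\G)$ is dense in each $\cO(\bH_m)$. It suffices to show that each $\bH_m$ is relatively compact in a later one. After renumbering, suppose that $\bH_0\Subset\bH_m$ fails for all $m$.

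Choose affinoid generators of $\cO(\bH_m)$ vanishing at $1$. One of them has norm $1$ on $\bH_0$. Approximating it, we get $f_m\in\cO(\G)$ with
\[
f_m(1)=0,\qquad\|f_m\|_{\bH_m}=\|f_m\|_{\bH_0}=1.
\]
Extend $K$ so that Lemma \ref{lem:affinoid}(1) applies to $\bH_0$.

The compact group $G_{(m)}=G\cap\bH_m(K)$ has an open normal subgroup which fixes $f_m$ modulo $\varpi\cO(\bH_m)^\circ$. Let $g$ run over a set of coset representatives containing $1$. The coefficients of $\prod_g(X-f_m(gx))$ are then $G_{(m)}$-invariant modulo $\varpi$ on $\bH_m$. The reduction of $f_m$ on $\overline H_0$ is non-constant and is a root of this polynomial. So some coefficient has non-constant reduction on $\overline H_0$. Subtract its value at $1$ and call the result $\phi_m$.

Put $u_m=\phi_m^{p^{a_m}}$. Choose the integers $a_m\ge m$ so that the reductions of the $u_m$ vanish at $1\in\overline H_0$ to strictly increasing orders. Then:
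\begin{enumerate}
\item[(a)] $u_m(1)=0$ and $\|u_m\|_{\bH_m}\le1$;
\item[(b)] the $u_m$ are orthonormal in $\cO(\bH_0)$;
\item[(c)] $|u_m(gx)-u_m(x)|\le|\varpi|^m$ for $g\in G_{(m)}$ and $x\in\bH_m$.
\end{enumerate}

By (a), the sequence $(u_m)$ is bounded on each $\bH_n$. So the dual of $e_m\mapsto u_m$ is a map $\alpha:\D(\G)\to P$, and it kills the Dirac distribution at $1$. By (b), $\alpha$ has a section. By (c), the sequence $\varpi^{-m}(u_m(gx)-u_m(x))$ is bounded in $C(G_{(n)},\cO(\bH_n))$ for each $n$. Hence the composite $\D(\G)\to P\to P/\Delta P$ is $G$-invariant, and it factors through $Q$.

Thus the projection $P\to P/\Delta P$ factors through $Q$. Since $\RHom_K(Q,C)=0$, Lemma \ref{lem:swindle} gives $C=0$, a contradiction.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A derived $\G$-analytic complex $C$ satisfies $\RHom_K(Q,C)=0$ by Proposition \ref{prop:Q}. So (2) follows from Proposition \ref{prop:converse}.

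Let $\G$ be strict. Each component is an increasing union of affinoids, so $\D(\G)$ sits in degree $0$. By Propositions \ref{prop:strict} and \ref{prop:Q}, restriction is fully faithful, and its essential image consists of the derived $\G$-analytic complexes. If $C$ lies in this image, so does each $H^n(C)$, which is therefore $\G$-analytic.

Conversely, a $\G$-analytic module $V=H^0(V^{\Ran})$ is a $\D(\G)$-module. The essential image is stable under extensions, limits and colimits. Products are exact in solid modules, so $C=\varinjlim_bR\varprojlim_a\tau^{[-a,b]}C$. Hence $C$ lies in the image if every $H^n(C)$ does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coh}]
By Propositions \ref{prop:strict} and \ref{prop:converse}, (1) is equivalent to $Q=0$. By \eqref{eq:shear}, (2) says that $\D(\G)\otimes Q=0$. This is equivalent to $Q=0$, because $K$ is a direct summand of $\D(\G)$.

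Put $N=\D(\G)\otimes^L_{\Ks[G]}K$. By inversion, $N\cong K\oplus Q$ in $D(\Ks)$. By adjunction, the map in (3) is $\RHom_{\Ks[G]}(-,C)$ applied to $K\to N$. Likewise, the map in (4) is $\RHom_{\D(\G)}(-,C)$ applied to $N\to K$. By Yoneda's lemma, each of (3) and (4) is equivalent to $Q=0$.
\end{proof}

\end{document}
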